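# Classification and exact solution of extremely multistable Stuart-Landau models in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $D$-dimensional Stuart-Landau oscillator has, for every frequency bivector, an attracting sphere on which the motion is a rigid rotation. For all $D\ge3$ we determine every analytic saturating nonlinearity with this form of extreme multistability. Among cubic nonlinearities there are exactly two families, one with anisotropic saturation and one with a bivector-valued shear. The known model is their intersection. We solve both families exactly and find their attractors, conserved quantities and basins. The shear family is solvable by quadratures if and only if its two bivectors commute, and it is always solvable by Gauss hypergeometric functions for $D=3,4$. For $D\ge5$, every other cubic nonlinearity loses the property near the Hopf bifurcation for almost every frequency bivector.

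---

Higher-dimensional oscillator models are widely used to describe agents that have an orientation as well as a phase [1,2]. When amplitude also matters, the natural starting point is the Stuart-Landau equation [3,4],

$$\dot z=(\varrho+i\omega)z-(1+i\beta)|z|^2z, \tag{1}$$

where the shear $\beta$ makes the frequency depend on the amplitude. Its shear-free extension to $x\in\mathbb R^D$ is

$$\dot x=(\varrho-|x|^2)x+Mx, \tag{2}$$

where the antisymmetric matrix $M$ represents a bivector $\boldsymbol\mu$ through $Mx=x\cdot\boldsymbol\mu$. Zou *et al.* [2] used Eq. (2) as the unit of a coupled ensemble. Gogoi *et al.* [5] derived it within Clifford algebra and solved it for all $D$. They showed that for $\varrho>0$ the orbits approach a sphere filled with invariant tori, each with a conical basin. They also proposed replacing the first term by other functions $F(x)$, including non-separable ones. Related solvable models have since appeared in the plane [6] and in the quantum setting [7].

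In this Letter we find all analytic saturating $F$ that retain the asymptotic behaviour of Eq. (2), and we solve every cubic model that does. The behaviour in question is the following.

**(E)** *There is a compact invariant set $\Sigma$, not containing the origin, that attracts every nonzero orbit. The flow on $\Sigma$ is topologically conjugate to a rotation $e^{t\Omega}$ of $\mathbb S^{D-1}$, for some antisymmetric $\Omega$.*

The sphere may be deformed, and its frequencies may differ from those of $M$. Property (E) asks for more than infinitely many attractors, since all the tori must belong to one rotation.

The general cubic model with the linear part of Eq. (2) is

$$\dot x=\varrho x+Mx-C(x), \tag{3}$$

where $C$ is homogeneous of degree three and $x\cdot C(x)>0$ for $x\ne0$. For $\varrho\le0$ every orbit decays, so we take $\varrho>0$. When $M=0$, an attracting sphere always exists by Field's theorem [8]. What is special about (E) is the motion on it. We shall prove that, for $D\ge3$, Eq. (3) has property (E) for every $M$ exactly when, after rescaling $x$,

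$$C(x)=(x^TQx)\,x,\qquad Q=Q^T>0, \tag{4}$$

or

$$C(x)=|x|^2(x+Nx),\qquad N=-N^T. \tag{5}$$

The matrix $N$ represents a second bivector, which generalises $\beta$ in Eq. (1). We first solve these two families, writing $x=r\xi$ with $|\xi|=1$.

Family (4) yields to a Bernoulli substitution. This device is classical in selection dynamics [9], and Tokunaga has applied it to the planar version of this family [6]. The positive definite matrix

$$P=2\int_0^\infty e^{-2\varrho t}e^{tM}Qe^{-tM}dt$$

satisfies $2\varrho P+PM-MP=2Q$. For $y(t)=e^{t(\varrho+M)}x_0$ we therefore have $\frac{d}{dt}(y^TPy)=2y^TQy$, and differentiation confirms that

$$x(t)=\frac{y(t)}{\sqrt{1-x_0^TPx_0+y(t)^TPy(t)}}. \tag{6}$$

The direction rotates as $\xi(t)=e^{tM}\xi_0$, and $x$ approaches the ellipsoid $x^TPx=1$. So (E) holds. The moduli of the normal-mode components of $\xi$ are conserved, and the basins are the cones over the tori.

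In family (5) the modes do not separate unless $M$ and $N$ commute. The radial motion still closes, since $u=r^2/\varrho$ obeys $\dot u=2\varrho u(1-u)$. Hence

$$r(t)^2=\frac{\varrho}{1-(1-\varrho/r_0^2)e^{-2\varrho t}},\qquad \dot\xi=(M-r^2N)\xi. \tag{7}$$

On the sphere $u=1$, the motion is the rotation generated by $M_*=M-\varrho N$. Off the sphere we can use $u$ as the independent variable:

$$\frac{d\xi}{du}=\Big(\frac{A_0}{u}+\frac{A_1}{1-u}\Big)\xi,\qquad A_0=\frac{M}{2\varrho},\quad A_1=\frac{M_*}{2\varrho}. \tag{8}$$

This is the Knizhnik-Zamolodchikov equation in one variable [10].

To obtain a solution valid at all amplitudes, put $\zeta=(r-\sqrt\varrho)/(r+\sqrt\varrho)$. This variable ranges over $(-1,1)$ and obeys $\dot\zeta=-2\varrho\zeta(1+\zeta)/(1-\zeta)$. The ansatz $\xi=U(\zeta)e^{tM_*}\eta$, with $\eta$ constant, solves Eq. (7) if

$$\zeta(1-\zeta^2)U'+(1-\zeta)^2[A_1,U]=2\zeta NU .$$

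Write $U=\sum_{j\ge0}U_j\zeta^j$, with $U_0=1$ and $U_{-1}=0$, and let $\mathcal A=[A_1,\,\cdot\,]$. Then

$$(j+\mathcal A)U_j=2(N+\mathcal A)U_{j-1}+(j-2-\mathcal A)U_{j-2},\qquad j\ge1. \tag{9}$$

The spectrum of $\mathcal A$ is imaginary, so this determines every $U_j$. The only singularity in $|\zeta|<1$ is one of the first kind at $\zeta=0$, so the series converges throughout that disc [11].

The matrix $Ue^{tM_*}$ solves a linear equation with antisymmetric coefficients, so its Gram matrix is constant. Letting $t\to\infty$ shows that $U$ is orthogonal. Regarding $U$ as a function of $r$, we obtain the following.

*Result 1. For all $D$, $M$ and $N$, the solution of family (5) is*

$$x(t)=r(t)\,U(r(t))\,e^{tM_*}\,U(r_0)^T\xi_0 . \tag{10}$$

*The analytic diffeomorphism $x\mapsto U(|x|)^Tx$ of $\mathbb R^D\setminus\{0\}$ conjugates it to Eq. (2) with $M$ replaced by $M_*$.*

In particular (E) holds. The moduli of the components of $U(r)^T\xi$ along the normal modes of $M_*$ are conserved exactly. The basin of an invariant torus $\sqrt\varrho\,\mathbb T$ is the twisted cone $\{rU(r)\eta:\ r>0,\ \eta\in\mathbb T\}$.

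If $[M,N]=0$, then $U=(r/\sqrt\varrho)^N$. Otherwise higher transcendental functions cannot be avoided, as we prove in Supplementary Material §1.

*Result 2. The general solution of family (5) can be expressed through algebraic operations, exponentials and quadratures if and only if $[M,N]=0$.*

The shear also decides which torus a small disturbance grows into. Choose the origin of time at $u=1/2$. Then $\xi\simeq e^{tM}\xi_-$ in the far past and $\xi\simeq e^{tM_*}\xi_+$ in the far future. The two are related by $\xi_+=\Phi\xi_-$, where $\Phi$ is the connection matrix of Eq. (8) from $u=0$ to $u=1$. By definition, $\Phi$ is Drinfeld's associator [10] evaluated at $(A_0,-A_1)$.

In $D=3$ we may write $Mx=m\times x$ and $Nx=n\times x$. Suppose that $m\times n\neq0$, and set

$$m_*=m-\varrho n,\qquad \alpha_0=\frac{|m|}{2\varrho},\qquad \alpha_1=\frac{|m_*|}{2\varrho},\qquad \alpha_\infty=\frac{|n|}{2}.$$

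With the Pauli matrices $\sigma$, we have $\xi=\psi^\dagger\sigma\psi$, where

$$2i\dot\psi=(m-\varrho u\,n)\cdot\sigma\,\psi. \tag{11}$$

This is a Demkov-Kunike two-level problem [12]. Take the third axis along $n$ and eliminate $\psi_2$. With $\mathcal D=u(1-u)\,d/du$, one finds

$$4\mathcal D^2\psi_1+\big[\alpha_0^2(1-u)+\alpha_1^2u-(\alpha_\infty^2+2i\alpha_\infty)u(1-u)\big]\psi_1=0 .$$

The exponents are $\pm i\alpha_0/2$ at $u=0$ and $\pm i\alpha_1/2$ at $u=1$. At infinity they are $i\alpha_\infty/2$ and $1-i\alpha_\infty/2$. With $\kappa_\pm=i(\alpha_0\pm\alpha_1)/2$, two independent solutions are therefore

$$\psi_1^\pm=u^{i\alpha_0/2}|1-u|^{\pm i\alpha_1/2}\,{}_2F_1\!\Big(\kappa_\pm+\tfrac{i\alpha_\infty}{2},\,1+\kappa_\pm-\tfrac{i\alpha_\infty}{2};\,1\pm i\alpha_1;\,1-u\Big). \tag{12}$$

The first row of Eq. (11) then gives $\psi_2$.

The orbit that leaves the origin along $m$ ends on a circle at some angle $\Theta$ from $m_*$. The monodromies of Eq. (11) about $u=0$ and $u=1$ are $\exp(\pi\alpha_0\,\hat m\cdot\sigma)$ and $\exp(-\pi\alpha_1(\Phi^{-1}\hat m_*)\cdot\sigma)$. Their product is the monodromy along a large circle, which has eigenvalues $e^{\pm\pi\alpha_\infty}$. Taking the trace gives

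$$\cos\Theta=\frac{\cosh\pi\alpha_0\cosh\pi\alpha_1-\cosh\pi\alpha_\infty}{\sinh\pi\alpha_0\sinh\pi\alpha_1}. \tag{13}$$

This is the hyperbolic law of cosines, and it is equivalent to the known transition probability of the two-level problem [12]. Here it selects one limit cycle out of the continuum.

In $D=4$, an antisymmetric matrix acts on a quaternion as the sum of a left and a right multiplication by imaginary quaternions. Hence $\xi(t)=g_+(t)\,\xi_0\,\bar g_-(t)$, where each unit quaternion $g_\pm$ obeys an equation of the form (11). Each factor is given by Eq. (12), or is elementary if its two vectors are parallel.

We now turn to a general nonlinearity, $\dot x=F(x)+Mx$. With $s=\ln r$, this reads

$$\dot s=f(s,\xi),\qquad \dot\xi=M\xi+W(s,\xi),\qquad W\perp\xi. \tag{14}$$

We call $F$ *saturating* if it is real analytic for $x\neq0$, if $\partial_sf<0$, and if $f$ has a zero $s=h(\xi)$ on every ray. The function $h$ is then analytic. Every model (3) is saturating.

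*Result 3. Let $D\ge3$ and let $F$ be saturating. Then (E) holds for every antisymmetric $M$ if and only if there is an antisymmetric $K$ such that either*

*(I) $F(x)-Kx$ is parallel to $x$ everywhere, or*

*(II) $F(x)=Kx$ on some sphere $|x|=\text{const}$.*

We first prove sufficiency. In case (II), $h$ is constant and $s$ tends monotonically to it. The flow on that sphere is $e^{t(M+K)}$.

In case (I), $\xi(t)=e^{t(M+K)}\xi_0$. Every forward orbit stays in a compact shell, on which $\partial_sf$ is bounded away from zero. Two solutions with the same $\xi(t)$ therefore approach each other exponentially. Start a solution at time $-T$ from $(\max h,\ e^{-T(M+K)}\xi)$. Its value of $s$ at time zero converges, uniformly in $\xi$, as $T\to\infty$. The limit defines a continuous invariant graph over $\mathbb S^{D-1}$, and this graph attracts all nonzero orbits.

For necessity we use the centre manifold theorem [13]. Near a fixed point, it provides a locally invariant manifold of any prescribed finite smoothness, tangent to the centre subspace. This manifold contains every orbit that stays near the point for all $t\in\mathbb R$.

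Under (E), a nonzero fixed point lies on $\Sigma$, and nearby points of $\Sigma$ stay nearby for all time. By invariance of domain, its centre manifold has dimension at least $D-1$. So at least $D-1$ eigenvalues of its Jacobian lie on the imaginary axis.

The key observation is that *every* point $(h(\xi),\xi)$ is a fixed point for a suitable $M$. We need only $M\xi=-V(\xi)$, where $V(\xi)=W(h(\xi),\xi)$. This leaves the block of $M$ on $\xi^\perp$ free. The Jacobian is

$$J=\begin{pmatrix}-\gamma&\gamma a^T\\ c&B+\Omega\end{pmatrix},\qquad \gamma=-\partial_sf>0,\quad a=\nabla h,\quad c=\partial_sW. \tag{15}$$

Here $\nabla$ is the covariant derivative on the unit sphere, and $B$ is the symmetric part of $\nabla W$ at fixed $s$. The antisymmetric matrix $\Omega$ on $\xi^\perp$ is arbitrary.

Take $\Omega=\omega I$, where $I$ is a quarter turn on a plane $\Pi\subset\xi^\perp$ and vanishes on its complement. As $\omega\to\infty$, $J$ has a complex pair of eigenvalues near $\pm i\omega$, whose real part tends to $\frac12\operatorname{tr}_\Pi B$. At most one eigenvalue is off the imaginary axis, so this trace vanishes for every $\Pi$. Thus $\operatorname{tr}B=0$, and $B=0$ if $D\ge4$.

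Now $\operatorname{tr}J=-\gamma$, so the eigenvalue off the axis equals $-\gamma$ for every $\Omega$. The condition $\det(J+\gamma)=0$ reads

$$a^T\operatorname{adj}(\gamma+B+\Omega)\,c=0\qquad\text{for all }\Omega. \tag{16}$$

For $D\ge4$, this says that $a^T(\gamma+\Omega)^{-1}c=0$. Expanding in $\Omega$ gives $a\cdot c=0$ and $a^T\Omega c=0$ for all $\Omega$. Hence $a=0$ or $c=0$.

For $D=3$, the adjugate is $\gamma-B-\Omega$, so $a$ and $c$ are parallel. At $\Omega=0$, Eq. (16) also gives

$$\det(\lambda-J)=(\lambda+\gamma)(\lambda^2+\det B-\gamma\,a\cdot c).$$

The quadratic factor has its roots on the imaginary axis, so $\gamma\,a\cdot c\le\det B\le0$ at every point. But $\nabla V=\nabla W+ca^T$, so $a\cdot c=\operatorname{div}V$, which integrates to zero over the sphere. Hence $a\cdot c=0$ everywhere. It follows that $B=0$, and again $a=0$ or $c=0$.

In all cases $\nabla V$ is antisymmetric. So $V$ is a Killing field of the sphere, that is, $V=K\xi$. If $h$ is constant, we have case (II). Otherwise $a\neq0$ on a dense set, and therefore

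$$W(s,\xi)-K\xi=O\big((s-h(\xi))^2\big). \tag{17}$$

In Supplementary Material §2 we show that the left side must then vanish identically. This is case (I), and it completes the proof.

The restriction $D\ge3$ is needed. In the plane, multiply the cubic term of Eq. (1) by $1+\epsilon\cos2\theta$, where $\theta=\arg z$, $\beta\ne0$, and $\epsilon\ne0$ is small. The angle $\theta-\beta s$ rotates uniformly, and $\dot s$ decreases with $s$ when this angle is held fixed. The sufficiency argument then gives (E) for every $\omega$, although neither (I) nor (II) holds.

It remains to specialise to $F=\varrho x-C(x)$. In case (I), separating degrees shows that $K=0$ and $x_jC_i=x_iC_j$. So $C$ is $x$ times a quadratic form, which is Eq. (4). In case (II), $C=(\varrho-K)x$ on a sphere, and homogeneity gives Eq. (5). This proves the first sentence of the next statement. The second is proved in Supplementary Material §3.

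*Result 4. For $D\ge3$, Eq. (3) has property (E) for every $M$ if and only if $C$ is of the form (4) or (5), up to rescaling. If $D\ge5$ and $C$ is of neither form, then for almost every $M$ there is a $\varrho_0>0$ such that (E) fails for all $0<\varrho<\varrho_0$.*

To summarise, we have characterised all saturating nonlinearities in $D\ge3$ that share the extreme multistability of Eq. (2) for every frequency bivector. The cubic ones form two families, and Eqs. (6) and (10) solve them completely. For $D\ge5$, a cubic model has this property near onset either for all bivectors or for almost none. We have not settled the corresponding almost-everywhere statement for $D=3,4$, and we do not claim closed-form transients for the non-cubic models in Result 3. Coupled ensembles of the oscillators (5), in which shear and frequency need not commute, are a natural subject for further study.

## Supplementary Material

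### §1. Solvability by quadratures

We prove the "only if" part of Result 2. Since $t$ is elementary in $u$, solvability in $t$ implies that Eq. (8) is solvable by Liouvillian functions over $\mathbb C(u)$. By Kolchin's criterion, the identity component of its differential Galois group is then solvable [14]. This group contains the monodromy group. By the Lie-Kolchin theorem, a subgroup of finite index in the monodromy group preserves a complete flag.

Let $\mathcal Y(u)$ be the fundamental matrix with $\mathcal Y(1/2)=1$. Because $A_0$ and $A_1$ are real and antisymmetric, $\mathcal Y(\bar u)^\dagger\mathcal Y(u)=1$. Let $\mathcal Y_\pm$ be the continuations of $\mathcal Y$ to a point of $(-\infty,0)$ through the upper and lower half planes. The monodromy about $0$ is

$$\mathcal Y_-^{-1}\mathcal Y_+=\mathcal Y_+^\dagger\mathcal Y_+,$$

which is Hermitian and positive definite. Using a point of $(1,\infty)$ shows the same for the monodromy about $1$.

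Some positive power of each monodromy preserves the flag. Being Hermitian, both powers are diagonal in an orthonormal basis adapted to the flag. So are their positive roots, which are the monodromies themselves. There is therefore a basis of solutions

$$y=u^{i\lambda}(1-u)^{i\lambda'}p(u),$$

with $\lambda,\lambda'$ real and $p$ single valued. The singularities are regular, so $p$ is rational, with poles at most at $0$, $1$ and $\infty$.

On each of the three real intervals, both $|y|$ and the modulus of the prefactor are constant. Hence $p$ has no poles and is constant. Substitution in Eq. (8) shows that $p$ is an eigenvector of both $A_0$ and $A_1$. These vectors form a basis, so $[A_0,A_1]=0$ and $[M,N]=0$. ∎

### §2. The higher-order terms in Eq. (17)

Absorb $K$ into $M$ and put $\tau=s-h(\xi)$. Suppose that $h$ is not constant and that $W\not\equiv0$. By analyticity and Eq. (17), there are an integer $k\ge2$ and an analytic tangent field $w\not\equiv0$ such that

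$$\dot\xi=M\xi+\tau^kw(\xi)+O(\tau^{k+1}),\qquad \dot\tau=-\gamma(\xi)\tau-\nabla h\cdot M\xi+O(\tau^2). \tag{S1}$$

We show that this contradicts (E).

Fix $\xi_0$ and a plane $\Pi\subset\xi_0^\perp$, and take $M=\omega I$ with $\omega\ne0$. As a local coordinate on the sphere, use the projection $v$ of $\xi$ on $\xi_0^\perp$. Let $p$ be its component in $\Pi$. Near $v=0$, the centre manifold is a graph $\tau=\chi(v)$. By invariance of domain, it coincides with $\Sigma$ near the fixed point. Its small orbits therefore stay small and are recurrent.

The points with $p=0$ and $\tau=0$ are fixed, so they lie on the graph. Hence $\chi=\ell\cdot p+O(|p||v|)$. Invariance of the graph gives

$$\ell=\frac{\gamma\omega\,Ia-\omega^2a_\Pi}{\gamma^2+\omega^2},\qquad \dot v=\omega Ip+(\ell\cdot p)^kw_0+O(|p|^k|v|). \tag{S2}$$

Here $a$, $\gamma$ and $w_0=w(\xi_0)$ are evaluated at $\xi_0$, and $a_\Pi$ is the projection of $a$ on $\Pi$.

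*Odd $k$, or even $k$ with $D\ge4$.* Choose $\xi_0$ with $a\ne0$ and $w_0\ne0$.

If $k$ is odd, let $\Pi$ contain $a$ and $w_0$. The numbers $a\cdot w_0$ and $Ia\cdot w_0$ are not both zero, so we can choose $\omega$ with $\ell\cdot w_0\ne0$. Put

$$L=\tfrac12|p|^2,\qquad Z=(\ell\cdot p)^k(w_0\cdot p),\qquad d=k+1.$$

If $k$ is even and $D\ge4$, choose $\Pi$ with $a_\Pi\neq0$ and $w_0\notin\Pi$. Let $w_\perp$ be the component of $w_0$ normal to $\Pi$, and put

$$L=w_\perp\cdot v,\qquad Z=|w_\perp|^2(\ell\cdot p)^k,\qquad d=k.$$

In both cases $\dot L=Z+O(|p|^d|v|)$, and the average of $Z$ over a circle in $\Pi$ is $\kappa|p|^d$ with $\kappa\ne0$. There is a homogeneous polynomial $G(p)$ of degree $d$ with $\omega Ip\cdot\nabla G=Z-\kappa|p|^d$. Since $k\ge2$,

$$\frac{d}{dt}(L-G)=\kappa|p|^d+O(|p|^d|v|).$$

So $L-G$ is strictly monotone along every small orbit with $p\ne0$. This contradicts recurrence.

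*Even $k$ with $D=3$.* Now $p=v$, and $\xi_0$ is arbitrary. In a complex coordinate, the normal form on the centre manifold is

$$\dot z=i\omega z+\Lambda z|z|^k+O(|z|^{k+2}).$$

Under (E), all small nonconstant orbits are closed and have the same period. Closedness forces $\operatorname{Re}\Lambda=0$, and the common period forces $\operatorname{Im}\Lambda=0$.

We compute $\Lambda$ for small $\omega$. Let $b=\nabla h/\gamma$, and let $\phi$ be the polar angle of $v$. Invariance of the graph reads

$$(\gamma+\omega\partial_\phi)\chi=-\omega\,\partial_\phi h+O(\chi^2).$$

Solving order by order gives $\chi=-\omega\,b\cdot Iv+O(\omega^2)$ for the Taylor coefficients. The terms of degrees $k$ and $k+1$ in $\dot v$ are therefore those of $\omega^k(b\cdot Iv)^kw$, up to $O(\omega^{k+1})$.

The terms of even degree $k$ are nonresonant. Removing them affects degree $k+1$ only if $k=2$, and then only by $O(\omega^3)$. Thus $\Lambda=\omega^k\Lambda_0+O(\omega^{k+1})$, where $\Lambda_0$ is the resonant coefficient of degree $k+1$ in $(b\cdot Iv)^kw$. Since $\Lambda=0$ for all $\omega\neq0$, we have $\Lambda_0=0$.

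Let $\langle\cdot\rangle$ denote the average over unit tangent vectors $\nu$. Define two smooth vector fields on $\mathbb S^2$,

$$X=\big\langle(b\cdot I\nu)^k(w\cdot\nu)\,\nu\big\rangle,\qquad Y=\big\langle(b\cdot\nu)^k(w\cdot\nu)\,\nu\big\rangle .$$

Put $v=\epsilon\nu$, expand $b$ and $w$ to first order, and average the radial and angular components. This gives

$$\operatorname{Re}\Lambda_0=\partial_j\big\langle\nu_j(b\cdot I\nu)^k\,\nu\cdot w\big\rangle=\operatorname{div}X,$$

$$\operatorname{Im}\Lambda_0=\partial_j\big\langle\nu_j(b\cdot I\nu)^k\,I\nu\cdot w\big\rangle=\operatorname{curl}Y .$$

These are the intrinsic divergence and curl at $\xi_0$, because the metric in the coordinates $v$ is Euclidean up to $O(|v|^2)$.

As $\xi_0$ is arbitrary, $X$ is divergence free and $Y$ is a gradient on $\mathbb S^2$. Hence $\int X\cdot Y=0$. In an orthonormal frame whose first vector lies along $b$, however,

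$$X=|b|^k(c_2w_1,\ c_1w_2),\qquad Y=|b|^k(c_1w_1,\ c_2w_2),$$

where $c_1=\langle\cos^{k+2}\phi\rangle$ and $c_2=\langle\cos^k\phi\,\sin^2\phi\rangle$ are positive. So $X\cdot Y=c_1c_2|b|^{2k}|w|^2$. Since $b\ne0$ on a dense set, $w\equiv0$, which is a contradiction. ∎

### §3. Almost every frequency bivector

Let $D\ge5$. Put $R=r^2/\varrho$, $q=\xi\cdot C(\xi)$ and $w=q\xi-C(\xi)$. Then Eq. (3) becomes

$$\dot R=2\varrho R(1-Rq),\qquad \dot\xi=M\xi+\varrho Rw. \tag{S3}$$

Almost every $M$ has $\lfloor D/2\rfloor$ positive, rationally independent frequencies. Take two of them, $\omega$ and $\omega'$, with mode planes $\Pi=\operatorname{span}(e_1,e_2)$ and $\Pi'=\operatorname{span}(e_3,e_4)$. Choose these orthonormal vectors so that $\mathsf e=(e_1+ie_2)/\sqrt2$ and $\mathsf e'=(e_3+ie_4)/\sqrt2$ have eigenvalues $i\omega$ and $i\omega'$.

Since $q$ is even and $w$ is odd, we can look for an orbit with $\xi(t+T/2)=-\xi(t)$ and $R(t+T/2)=R(t)$. Divide the second condition by $\varrho$. At $\varrho=0$, both conditions are satisfied by the unit circle of $\Pi$, with $T=2\pi/\omega$ and $R=R_0=1/\langle q\rangle$. Here brackets denote time averages.

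This solution is nondegenerate modulo time shifts. Indeed, $1+e^{\pi M/\omega}$ is invertible on $\Pi^\perp$, and $R_0$ is a simple zero of $R(1-R\langle q\rangle)$. The implicit function theorem gives a periodic orbit depending analytically on $\varrho$.

At $\varrho=0$, the Floquet multiplier $e^{i\omega'T}$ is simple and not real. It therefore continues analytically, with a Floquet solution $(\delta R,\delta\xi)=e^{\lambda t}(\rho,p)$ in which $\rho$ and $p$ are periodic and

$$\lambda=i\omega'+O(\varrho),\qquad p=\mathsf e'+O(\varrho),\qquad \rho=O(\varrho).$$

If $\operatorname{Re}\lambda\ne0$, two multipliers lie off the unit circle. The centre manifold theorem, applied to the return map, then confines the orbits that stay nearby to a manifold of dimension at most $D-2$. This excludes (E).

Let $B$ now be the symmetric part of $\nabla w$. Differentiating $|\delta\xi|^2$ and averaging gives

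$$\operatorname{Re}\lambda\,\langle|p|^2\rangle=\varrho\,\langle R\,\bar p\cdot Bp\rangle+\varrho\operatorname{Re}\langle\rho\,\bar p\cdot w\rangle. \tag{S4}$$

The coefficients computed below are analytic in the frame $(e_1,\dots,e_4)$ and in the frequencies. The manifold of such frames is connected for $D\ge5$. Each coefficient is therefore either identically zero or nonzero for almost every $M$. It suffices to show that if both vanish identically, then $C$ is of the form (4) or (5).

*First order.* Equation (S4) gives

$$\operatorname{Re}\lambda=\tfrac12\varrho R_0\langle\operatorname{tr}_{\Pi'}B\rangle+O(\varrho^2).$$

Suppose that this coefficient vanishes identically. The form $\langle B\rangle$ on $\Pi^\perp$ is then traceless on every plane. As $\dim\Pi^\perp\ge3$, the form is zero.

For a fixed unit vector $e$, the even function $\xi\mapsto e\cdot B(\xi)e$ on the unit sphere of $e^\perp$ thus has zero mean on every great circle. The Funk transform is injective on even functions on $\mathbb S^2$ [15]. Applying this in each three-dimensional subspace of $e^\perp$ gives $B\equiv0$.

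So $w=-N\xi$ with $N$ antisymmetric. The cubic $C(x)-|x|^2Nx$ is then parallel to $x$, and hence

$$C(x)=(x^TQx)\,x+|x|^2Nx,\qquad Q>0.$$

*Second order.* To leading order,

$$\xi=\frac{\mathsf e\,e^{i\omega t}+\bar{\mathsf e}\,e^{-i\omega t}}{\sqrt2},\qquad \dot\rho+i\omega'\rho=-4\varrho R_0^2\,\xi\cdot Q\mathsf e'.$$

Inserting the periodic solution for $\rho$ in Eq. (S4) gives

$$\operatorname{Re}\lambda=2\varrho^2R_0^2\Big(\frac{Z_+}{\omega'+\omega}+\frac{Z_-}{\omega'-\omega}\Big)+O(\varrho^3),$$

where

$$Z_+=\operatorname{Im}\big[(\mathsf e\cdot Q\mathsf e')(\bar{\mathsf e}'\cdot N\bar{\mathsf e})\big],\qquad Z_-=\operatorname{Im}\big[(\bar{\mathsf e}\cdot Q\mathsf e')(\bar{\mathsf e}'\cdot N\mathsf e)\big].$$

If this coefficient vanishes for all frames and frequencies, then $Z_\pm\equiv0$. Now $2(Z_++Z_-)$ is the trace on $\Pi$ of the quadratic form

$$\xi\mapsto(e_4\cdot Q\xi)(e_3\cdot N\xi)-(e_3\cdot Q\xi)(e_4\cdot N\xi).$$

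As before, this form must vanish on $\Pi'^\perp$. Since $\Pi'$ is arbitrary, the vectors $\xi$, $Q\xi$ and $N\xi$ are linearly dependent for every $\xi$.

Work in an orthonormal eigenbasis of $Q$, with eigenvalues $q_i$. Suppose that $q_i\ne q_j$, and let $\xi$ be a generic vector in the coordinate plane $(i,j)$. Then $\xi$ and $Q\xi$ span that plane, so $N$ preserves it.

If some entry $N_{ki}$ is nonzero, then for each $j\ne i,k$ the matrix $N$ preserves neither the plane $(i,j)$ nor the plane $(k,j)$. Hence $q_j=q_i=q_k$ for all such $j$, and $Q$ is a multiple of the identity. Thus either $N=0$, which is Eq. (4), or $Q$ is scalar, which is Eq. (5). ∎

## References

[1] S. Chandra, M. Girvan and E. Ott, Phys. Rev. X **9**, 011002 (2019).

[2] W. Zou, S. He, D. V. Senthilkumar and J. Kurths, Phys. Rev. Lett. **130**, 107202 (2023); arXiv:2302.05603.

[3] J. T. Stuart, J. Fluid Mech. **9**, 353 (1960).

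[4] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[5] P. B. Gogoi, R. Ghosh, D. Ghoshal, A. Prasad and R. Ramaswamy, *Exactly solvable Stuart-Landau models in arbitrary dimensions*, arXiv:2511.05160.

[6] K. Tokunaga, *Exact low-dimensional reduction theory for populations of Stuart-Landau oscillators*, arXiv:2608.04000.

[7] S. Chen and A. A. Clerk, *Quantum limit cycles with continuous symmetries from coherent parametric driving: exact solutions and many-body extensions*, arXiv:2604.25864.

[8] M. Field, J. Dynam. Differential Equations **1**, 369 (1989).

[9] C. J. Thompson and J. L. McBride, Math. Biosci. **21**, 127 (1974).

[10] V. G. Drinfeld, Leningrad Math. J. **2**, 829 (1991).

[11] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 4.

[12] Yu. N. Demkov and M. Kunike, Vestn. Leningr. Univ. Fiz. Khim. **16**, 39 (1969); K.-A. Suominen and B. M. Garraway, Phys. Rev. A **45**, 374 (1992).

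[13] A. Vanderbauwhede, Dynamics Reported **2**, 89 (1989).

[14] M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations* (Springer, 2003), Chs. 1 and 5.

[15] S. Helgason, *The Radon Transform*, 2nd ed. (Birkhäuser, 1999), Ch. III.
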